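\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ber}{\mathsf{P}}
\newcommand{\Kbar}{{\overline{K}}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Local arboreal representations of arbitrary rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function of degree at least $2$ over a $p$-adic field $K$, and let $K_\infty$ be the field generated by the iterated preimages of a point. We determine, for every $f$, when $K_\infty/K$ is finite and when it is finitely ramified. The answers involve only the recurrent critical points and the periodic points of type~II in the Berkovich Julia set. We also determine when $K_\infty/K$ is infinitely wildly ramified, provided that no recurrent critical point has multiplicity prime to $p$, and we show that the criterion is false without this proviso. The case $f(z)=z^p-c$ is a theorem of Anderson, Hamblen, Poonen, and Walton.
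\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fields of iterated preimages}

Let $K$ be a finite extension of $\Q_p$. Let $f \in K(z)$ have degree $d \ge 2$, and let $a \in \PP^1(K)$. Write $B_n=f^{-n}(a) \subset \PP^1(\Kbar)$ and $B=\bigcup_{n \ge 0} B_n$. \emph{We assume throughout that $B$ is infinite}; this excludes at most two values of $a$. Let $K_\infty=K(B)$. The extension $K_\infty/K$ is \defi{finitely ramified} if its inertia group is finite, and \defi{finitely wildly ramified} if its wild inertia group is finite.

\begin{example}
\label{E:AHPW}
Let $f(z)=z^p-c$, and normalize the valuation by $v(p)=1$. Anderson, Hamblen, Poonen, and Walton \cite[Theorem~1.3]{AHPW} proved the following trichotomy. For $v(c)<-p/(p-1)$ the extension $K_\infty/K$ is finite, and for $v(c)>-p/(p-1)$ it is infinitely wildly ramified. At the threshold it is infinite, and it is finitely ramified exactly when $v(a-b) \ge 0$ for a fixed point $b$ of $f$.
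\end{example}

Lee, Manes, and Truong \cite{LMT} extended this trichotomy to $z^\ell-c$ for all $\ell$. They related it to the Berkovich Julia set, and raised the question of going beyond unicritical polynomials. For other maps, most results assume good reduction. Ingram \cite{Ingram} treated polynomials of degree prime to $p$ with escaping base point. Sing \cite{SingNOS} characterized the infinitely ramified branches when $d<p$. Sing \cite{SingSen}, Feiner \cite{Feiner}, and Barcau and Pa\c{s}ol \cite{BP} obtained infinite wild ramification, or deep ramification, for polynomials with inseparable reduction. Hamblen and Jones \cite{HJ} obtained deep ramification for some further families, such as bicritical maps with periodic critical points.

\subsection{Arbitrary rational functions}

Let $\Ber$ be the Berkovich projective line over $\C_p$, let $\HH=\Ber \setminus \PP^1(\C_p)$, and let $J \subset \Ber$ be the Julia set of $f$. We call a critical point $c$ \defi{recurrent} if it lies in $J$ and in the closure of $\{f^n(c): n \ge 1\}$. Periodic critical points are not in $J$, so they do not count. The \defi{multiplicity} of $c$ is the local degree of $f$ at $c$.

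A \defi{direction} at $\zeta \in \HH$ is a component of $\Ber \setminus \{\zeta\}$. The tangent map of $f$ sends each direction at $\zeta$, with some multiplicity, to a direction at $f(\zeta)$. The multiplicity of a direction of period $r$ means its multiplicity for $f^r$. A periodic direction at a type~II point is \defi{active} if it has multiplicity at least $2$ and contains at least two points of $B$.

Each point of $\HH$ defines a valuation on $\Kbar(t)$, and each direction at a type~II point defines a valuation of rank~$2$. We call these \defi{places}. The \defi{periodic places} of $(f,a)$ are the periodic type~II points of $J$ and the active directions. Let $L_n$ be the splitting field of $f^n(z)=t$ over $\Kbar(t)$, and let $\Pi=\Gal(\bigcup L_n/\Kbar(t))$ be the geometric iterated monodromy group. None of these objects depends on the field of definition $K$.

\begin{theorem}
\label{T:main}
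Let $f \in K(z)$ be any rational function of degree at least $2$.
\begin{enumerate}[\upshape (a)]
\item
$K_\infty/K$ is finite if and only if no critical point is recurrent and $J$ has no periodic point of type~II.
\item
$K_\infty/K$ is finitely ramified if and only if no critical point is recurrent, no direction is active, and $\Pi$ has finite inertia group at each periodic type~II point of $J$.
\item
If $K_\infty/K$ is finitely wildly ramified, then no recurrent critical point has multiplicity divisible by $p$, and $\Pi$ has finite wild inertia group at each periodic place. The converse holds if no recurrent critical point has multiplicity prime to $p$.
\end{enumerate}
\end{theorem}

By (a), finiteness of $K_\infty/K$ does not depend on $a$. Taking the base point in $J$ shows that it is equivalent to $J \subseteq \PP^1(K')$ for some finite extension $K'/K$. The last condition in (b) is automatic if $f$ has separable tangent map at every type~II point of $J$, for instance if $p>d$. For polynomials and for maps with good reduction, the theorem takes a more elementary form.

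\begin{corollary}
\label{C:polynomial}
Suppose that $f$ is a polynomial. Then $K_\infty/K$ is finite if and only if every periodic point in $\Kbar$ is repelling and no critical point is recurrent. If $f$ does not have potentially good reduction, then $K_\infty/K$ is either finite or infinitely ramified.
\end{corollary}

\begin{corollary}
\label{C:good}
Suppose that $f$ has good reduction $\bar f$. Then $K_\infty/K$ is infinite, and it is infinitely wildly ramified if $\bar f$ is inseparable. Suppose that $\bar f$ is separable.
\begin{enumerate}[\upshape (a)]
\item
$K_\infty/K$ is infinitely ramified if and only if $\bar a$ is periodic, say of period $r$, the map $\bar f^r$ has local degree $m \ge 2$ at $\bar a$, and $a$ is not a fixed point of $f^r$ of local degree $m$.
\item
In that case, $K_\infty/K$ is infinitely wildly ramified if and only if $\bar f$ is wildly ramified at some iterated preimage of $\bar a$.
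\end{enumerate}
\end{corollary}

These corollaries contain Example~\ref{E:AHPW}. Below the threshold, the periodic points in $\Kbar$ are repelling and $0$ escapes. Otherwise, translation by a fixed point gives the reduction $z^p+uz$, with $u \ne 0$ exactly at the threshold.

We also prove the following.
\begin{itemize}
\item
A recurrent critical point or an active direction of multiplicity $m$ makes the ramification index of $K_\infty/K$ divisible by every power of $m$ (Theorem~\ref{T:recurrent} and Lemma~\ref{L:active}).
\item
An inseparable point of $J$ may or may not cause infinite wild ramification, and its tangent map does not decide which (Example~\ref{E:two maps}). This is why $\Pi$ appears in the statement.
\item
The converse in Theorem~\ref{T:main}(c) is false if its proviso is dropped (Theorem~\ref{T:counterexample}).
\end{itemize}

\begin{remark}
One case is left undecided. If recurrent critical points exist and all have multiplicity prime to $p$, then $K_\infty/K$ is infinitely ramified, but we have only a necessary condition for its wild ramification to be finite.
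\end{remark}

\subsection{Outline of the paper}

Section~\ref{S:general} collects general lemmas. Sections \ref{S:recurrent} and~\ref{S:periodic} prove that the conditions in Theorem~\ref{T:main} are necessary. Section~\ref{S:orbits} studies orbits in $J \cap \HH$, and Section~\ref{S:sufficiency} uses this to prove sufficiency and the corollaries. Section~\ref{S:examples} contains the examples.

The way we use the local compactness of $K$ and chains of critical points follows Benedetto's theorem on wandering domains \cite{Ben00}. Lemma~\ref{L:Mane} is an analogue of results of Ma\~n\'e \cite{Mane} and of Carleson, Jones, and Yoccoz \cite{CJY} over $\C$. Lemma~\ref{L:tree}(b) is an elementary case of Temkin's radialization \cite{Temkin}. The rescaling in Section~\ref{S:sufficiency} is modeled on Zalcman's lemma \cite{Zalcman}.

\section{General lemmas}
\label{S:general}

Theorem~\ref{T:main} is unaffected by a finite extension of $K$ or a change of coordinate, and we make both freely. Let $\pi$ be a uniformizer of $K$, and normalize $v$ by $v(\pi)=1$. Disks are Berkovich disks. The closed disk $v(z-x) \ge s$ is written $D[x,s]$, and $s$ is its \defi{depth}. For $\eta \in \HH$, define $\dep \eta$ by $\diam \eta=|\pi|^{\dep \eta}$. The path metric $\rho$ on $\HH$ is normalized so that depth measures length. The boundary point of a disk $D$ is $\partial D$.

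We use the following standard facts \cite{BR,Ben19,RL03}.
\begin{itemize}
\item
The set $J$ is compact and totally invariant, and $J \ne \Ber$. An open set meeting $J$ contains infinitely many points of $B$, and its forward images together omit at most two points. A periodic point of $\HH$ lies in $J$ if and only if it has type~II and its return map has local degree at least $2$.
\item
At a type~II point the tangent map is a rational function over $\overline{\F}_p$, whose local degrees are the multiplicities of the directions. A short initial segment in a direction is stretched by the multiplicity. The image of a direction, as a set, contains the image direction. A segment lifts to a segment of no greater length, starting from any preimage of its initial direction.
\item
On a Fatou component of period $r$, either $f^r$ is bijective, or its iterates converge locally uniformly to an attracting fixed point.
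\end{itemize}

\begin{lemma}
\label{L:Rolle}
If $f$ has no pole and no critical point in $D[x,s-v(p)]$, then $f$ is injective on $D[x,s]$.
\end{lemma}

\begin{proof}
Write $f=\sum a_l(z-x)^l$. For $l \ge 2$ we have $v(la_l)+(l-1)(s-v(p))>v(a_1)$ and $v(l) \le (l-1)v(p)$. Hence $v(a_l)+(l-1)s>v(a_1)$.
\end{proof}

\subsection{The tree of $K$}

Let $T \subset \Ber$ be the convex hull of $\PP^1(K)$. It is compact, and it branches only at points of integer depth, each time finitely. A \defi{lattice point} is a point of $T$ with depth in $\frac{1}{(2d)!}\Z$. Removing the lattice points from $T \cap \HH$ leaves open intervals, called \defi{cells}. Each component $U$ of $\Ber \setminus T$ is an open disk, and $\partial U$ is a type~II point of $T$.

\begin{lemma}
\label{L:tree}
Suppose that $K$ contains the finite zeros and poles of $f',f'',\ldots,f^{(d)}$.
\begin{enumerate}[\upshape (a)]
\item
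If $\gamma \in T \cap \HH$, then $f(\gamma) \in T$ and $\dep f(\gamma) \in \Z+\Z\dep\gamma$. Each cell is mapped affinely, with a positive integer stretching factor (its \defi{slope}), onto an interval whose ends are lattice points.
\item
Let $U$ be a component of $\Ber \setminus T$. Then $|f'|$ is constant on $U$. There is a concave increasing piecewise affine function $\phi$, whose slopes are powers of $p$, such that $\dep f(\eta)=\phi(\dep \eta)$ for all $\eta \in U \cap \HH$. The degree of $f|_U$ is the inseparable degree of the tangent map at $\partial U$.
\item
If $\partial U$ lies in a cell, then $\deg(f|_U)$ divides the slope of the cell, and $f(U) \cap T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cell lies on the axis of an annulus $k<v(z-b)<k+1$ with $b \in K$ and $k \in \Z$. This annulus has no poles, so on it $f=\sum_{l \in \Z} a_l(z-b)^l$ with $a_l \in K$. The point of depth $s$ on the axis maps to the point of $[a_0,\infty]$ of depth $\min_{0<|l| \le d}(v(a_l)+ls)$. Two terms can tie only at a lattice point. The assertions extend to the ends of the axis by continuity.

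(b) For $1 \le l \le d$, the function $f^{(l)}/l!$ has constant valuation $c_l$ on $U$, equal to its valuation at $\partial U$. Taylor expansion gives $\phi(s)=\min_l(c_l+ls)$. If a single index $l$ attains the minimum at a rational $s$, then at any point of $U$ of depth $s$ the tangent map is a polynomial of degree $l$ that is totally ramified everywhere. Thus $l$ is a power of $p$. The $c_l$ depend only on $\partial U$, so all but finitely many directions at $\partial U$ have the same multiplicity as $U$. That multiplicity is therefore the inseparable degree.

(c) In the notation of (a), the tangent map at $\partial U$ is $z \mapsto z^l$, where $0$ and $\infty$ are the directions along the cell. The depth of $f(\partial U)$ is not an integer. So only two directions at $f(\partial U)$ meet $T$, and their only preimages are the directions along the cell.
\end{proof}

\subsection{Inertia groups}

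Recall \cite[II, \S9]{Neukirch} that $\sigma$ lies in the wild inertia group of a valuation if and only if $\sigma g/g-1$ lies in the maximal ideal for all $g \ne 0$. In a tower of Galois extensions, inertia groups surject onto inertia groups, and likewise for wild inertia groups. At a point of $\HH$ of type~II or~IV the two groups agree, because the value group of $\Kbar(t)$ is divisible.

Let $w_n(\eta)$ be the order of the wild inertia group of $L_n/\Kbar(t)$ at a place $\eta$. It is nondecreasing in $n$; let $w_\infty(\eta)$ be its limit. If $\vec v$ is a direction at $\zeta$, then $w_n(\zeta) \le w_n(\vec v)$. If $t=f(z)$, then the $n$th field of the tower over $z$ lies in the $(n+1)$st field of the tower over $t$, so
\begin{equation}
\label{E:monotone}
w_n(\eta) \le w_{n+1}(f(\eta)).
\end{equation}
The multiplicity of $f^n$ along $\vec v$ is a ramification index for the corresponding valuation, so
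\begin{equation}
\label{E:multiplicity}
\text{the $p$-part of the multiplicity of $f^n$ along $\vec v$ is at most $w_n(f^n(\vec v))$.}
\end{equation}
Similarly, the inseparable degree of the tangent map of $f^n$ at $\zeta$ is at most $w_n(f^n(\zeta))$.

\begin{lemma}
\label{L:semicontinuity}
Let $n<\infty$ and $\eta \in \HH$. Then $w_n(\eta') \ge w_n(\eta)$ whenever $\rho(\eta,\eta')$ is small enough, provided that either $\eta$ has type~II or~III and $\eta'$ lies in a given direction at $\eta$, or $\eta$ has type~IV and $\eta' \in [\eta,\infty]$.
\end{lemma}

\begin{proof}
Let $y$ be a point above $\eta$ on the analytic curve with function field $L_n$, and let $P_y$ be its wild inertia group. In the first case, choose a direction at $y$ above the given one. By semistable reduction \cite{BPR}, it is represented by an open annulus $A$. In the second case, let $A$ be an open disk around $y$. The group $P_y$ fixes $y$ and all directions at $y$, so after shrinking $A$ we may assume that $P_y$ preserves $A$. Choose a coordinate $s \in L_n$ on $A$, and measure diameters with it.

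Suppose that $y' \in A$ and $\sigma \in P_y$ satisfy $|\sigma s-s|_{y'}<\diam y'$. Then $|\sigma g/g-1|_{y'}<1$ for $g=s-b$ with $b \in \Kbar$, hence for all $g \in \Kbar(s)^\times$. By density, $\sigma \in P_{y'}$.

In the first case, we may shrink $A$ so that $|\sigma s/s-1| \le \theta<1$ on $A$ for all $\sigma \in P_y$. The inequality above then holds at all points within a fixed distance of the axis of $A$. In the second case, $|\sigma s-s|_y \le \inf_b|s-b|_y=\diam y$, and $|\sigma s-s|$ is constant near $y$. The inequality then holds at the boundary of every small disk around $y$. In both cases, lifting $[\eta,\eta']$ gives a point $y'$ above $\eta'$ with $P_y \subseteq P_{y'}$.
\end{proof}

A direction at a type~II point is a \defi{limit direction} if every annulus representing it contains infinitely many points of $B$.

\begin{lemma}
\label{L:limit direction}
A limit direction at a preperiodic point is eventually mapped into a cycle of active directions.
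\end{lemma}

\begin{proof}
Images of limit directions are limit directions. Every direction at a periodic point is preperiodic, since the tangent map is defined over a finite field. Suppose that a direction of period $r$ has multiplicity $1$. It is represented by an annulus $A$ with $f^r(A)=A$, which we may shrink so that none of $A,\ldots,f^{r-1}(A)$ contains $a$. Then $A \cap B=\emptyset$, so this is not a limit direction.
\end{proof}

\section{Recurrent critical points}
\label{S:recurrent}

In this section and in Sections \ref{S:orbits} and~\ref{S:sufficiency}, we choose the coordinate so that $J \subseteq D[0,0]$. A disk whose interior meets $J$ then cannot have all its images of radius at most $1$.

\begin{theorem}
\label{T:recurrent}
If $f$ has a recurrent critical point $c$ of multiplicity $m$, then every power of $m$ divides the ramification index of $K_\infty/K$.
\end{theorem}

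\begin{proof}
We may assume that $c \in K$. Choose an integer $s_0 \ge 0$ such that the disks $D[x,s_0]$ with $x \in J \cap K$ contain no pole. There are finitely many of these disks. List their successive images, up to the first image of depth less than $s_0$. Choose an integer $s_1$ exceeding every depth in this finite list, and so large that $f$ has degree $m$ on $D[c,s_1]$.

Given $n \ge 1$, enlarge a small closed disk about $c$ until it or one of its first $n$ images has depth $s_0$. Its $n$th image is then on the list. Hence for each $s \ge s_1$ there is $\psi_n(s)$ such that $f^n$ maps $D[c,\psi_n(s)]$ onto $D[f^n(c),s]$, through disks of depth at least $s_0$. Since $c \in J$, we have $\psi_n(s_1) \ge s_1$ for all large $n$. We consider only such $n$.

The function $\psi_n^{-1}$ is a composite of functions $s \mapsto \min_{1 \le l \le d}(v(a_l)+ls)$ with $a_l \in K$, and the first of them has slope $m$. Each preserves $\frac{1}{d!}\Z$ and has its breaks there. Call the intervals $[j/d!,(j+1)/d!]$ in $[s_1,\infty)$ \emph{basic}. Then $\psi_n$ maps each basic interval affinely into a basic interval, dividing lengths by a multiple of $m$.

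The set $S=\{v(x-c): x \in B\} \cap [s_1,\infty)$ is infinite. If $s \in S$ and $v(f^n(c)-c)>s$, then $\psi_n(s) \in S$. By recurrence, every finite subset of $S$ is therefore mapped into $S$ by some $\psi_n$. Start with three elements of $S$ and apply such maps repeatedly. Eventually two of them lie in one basic interval. Each further step divides their difference by a multiple of $m$. Since $S \subset v(K_\infty^\times)$, the theorem follows.
\end{proof}

\section{Periodic places}
\label{S:periodic}

In this section we move the periodic point under consideration to the Gauss point $\zeta$, and the direction under consideration to the disk $v(z)>0$.

\begin{lemma}
\label{L:active}
If the direction $v(z)>0$ is active, of multiplicity $m$, then there is $s>0$ such that for each $n \ge 0$ some $x \in B$ has $v(x)=s/m^n$. In particular, every power of $m$ divides the ramification index of $K_\infty/K$.
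\end{lemma}

\begin{proof}
Let $h$ be the return map of the direction. For some $\theta>0$, it maps the annulus $0<v(z)<\theta/m$ onto the annulus $0<v(z)<\theta$, multiplying valuations by $m$. It suffices to show that $B$ meets the latter annulus. Suppose that it does not.

Let $x,y \in B$ be distinct points of positive valuation, and let $\mu=\partial D[x,v(x-y)]$. The segment $[\zeta,\mu]$ begins with the axis of the annulus. Lift it by $h$, starting in the direction $v(z)>0$, to a segment $[\zeta,\mu']$. Its length drops by at least $\theta(1-1/m)$. There are two directions at $\mu'$, not containing $\zeta$, that map to the directions of $x$ and $y$ at $\mu$. They contain preimages $x'$ and $y'$, and
\[
0<v(x'-y') \le v(x-y)-\theta(1-1/m).
\]
Repeating this gives a contradiction.
\end{proof}

\begin{lemma}
\label{L:Gauss}
Let $E/K(t)$ be a Galois extension, and let $\tilde v$ extend the Gauss valuation to $E$. If $\tilde v(E^\times) \subseteq \Z_{(p)}$, then the wild inertia group $P$ of $\tilde v$ is finite.
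\end{lemma}

\begin{proof}
Suppose that $P$ is infinite. By the Schur--Zassenhaus theorem, the inertia group is $I=P \rtimes C$ for some closed subgroup $C$. On $E^I$ the valuation is discrete with uniformizer $\pi$, and the residue field $\kappa$ satisfies $[\kappa:\kappa^p]=p$. A finite subextension of $E^C/E^I$ has some degree $p^j$, so its ramification index is $1$. It has no defect, so its residue field is $\kappa^{1/p^j}$. Thus $E^C$ has uniformizer $\pi$ and perfect residue field. Its completion is topologically generated over $K$ by Teichm\"uller representatives.

Let $\tau \ne 0$ be such a representative, and let $\sigma \in P$. In the completion of $E$, the elements $u_j=\sigma(\tau^{1/p^j})/\tau^{1/p^j}$ are $1$-units with $u_{j+1}^p=u_j$. If $u_0 \ne 1$, then $\tilde v(u_j-1)$ decreases until it is less than $v(p)/(p-1)$, and from then on it is divided by $p$ at each step. This is impossible in $\Z_{(p)}$. Hence $\sigma\tau=\tau$. So $\sigma$ fixes $E^C$, and $\sigma \in P \cap C=\{1\}$, a contradiction.
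\end{proof}

\begin{theorem}
\label{T:periodic}
If $K_\infty/K$ is finitely wildly ramified, then $w_\infty$ is finite at every periodic place.
\end{theorem}

\begin{proof}
Enlarge $K$ so that $v(K_\infty^\times) \subseteq \Z_{(p)}$. Let $E$ be the splitting field over $K(t)$ of all the equations $f^n(z)=t$. A wild inertia group of $\Pi$ embeds in the corresponding one of $E/K(t)$, so it suffices to bound the latter. Let $g \in E^\times$. Each conjugate of $g$ is a polynomial over $K(t)$ in the solutions of some $f^n(z)=t$. Hence for all but finitely many $x \in B$, the minimal polynomial of $g$ specializes at $t=x$ to a polynomial that splits over $K_\infty$.

First consider an active direction, with $s$ and $m$ as in Lemma~\ref{L:active}. That lemma gives $p \nmid m$. The value group of $K(t)$ is $\Z^2$, where $h$ has value $(\alpha,\beta)$ if $v(h(x))=\alpha+\beta v(x)$ for small $v(x)>0$. Suppose that $g$ has value $(\alpha,\beta) \in \Q^2$. By comparison of Newton polygons, the specialized polynomial has a root of valuation $\alpha+\beta v(x)$ when $v(x)$ is small and positive. Thus $\alpha+\beta s/m^n \in \Z_{(p)}$ for all large $n$. Comparing $n$ with $n+1$ gives
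\[
(m-1)\alpha \in \Z_{(p)} \qquad\text{and}\qquad (m-1)s\beta \in \Z_{(p)}.
\]
So the $p$-parts of the ramification indices of the finite subextensions of $E/K(t)$ are bounded. The valuation on $K(t)$ has finite residue field. It has no defect, since it is composed of a discrete valuation in characteristic $0$ and a place of a function field over a finite field. Hence these $p$-parts are the orders of the wild inertia groups of the finite Galois subextensions.

Now consider a periodic point $\zeta \in J$. Suppose that $B$ meets infinitely many directions at $\zeta$. Then we may choose $x \in B$ at which each coefficient of the minimal polynomial of $g$ has its Gauss valuation. The valuation of $g$ thus lies in $\Z_{(p)}$, and Lemma~\ref{L:Gauss} applies. Otherwise the directions meeting $B$ form a finite set that is backward invariant under the tangent map of the return map, which has degree at least $2$. These directions are then periodic and totally ramified. One of them, $\vec v$, contains infinitely many points of $B$. It is active, and $w_\infty(\zeta) \le w_\infty(\vec v)<\infty$.
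\end{proof}

Theorem~\ref{T:recurrent}, Lemma~\ref{L:active}, and Theorem~\ref{T:periodic} show that the conditions in Theorem~\ref{T:main}(b,c) are necessary. If $K_\infty/K$ is finite, then also $J$ lies in the closure of $B$, hence in the compact set $\PP^1(K_\infty)$. This gives necessity in (a).

\section{Orbits in the Julia set}
\label{S:orbits}

Throughout this section we assume that no critical point is recurrent and that $w_\infty$ is finite at every periodic place. By \eqref{E:multiplicity} and the sentence after it, no active direction has multiplicity divisible by $p$, and $f$ has separable tangent map at every periodic type~II point.

\begin{lemma}
\label{L:Mane}
There are $\delta>0$ and an integer $\Lambda$ with the following property. If $D$ is a closed disk meeting $J$, and $D,\ldots,f^{n-1}(D)$ have radius at most $\delta$, then $f^n(D)$ is a disk in $D[0,0]$ and $\deg(f^n|_D) \le \Lambda$.
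\end{lemma}

\begin{proof}
Let $N$ be the number of critical points in $J$. For two of them, write $c \to c'$ if $c'$ is in the closure of $\{f^j(c): j \ge 1\}$. This relation is transitive, and $c \to c$ never holds. Choose $\epsilon>0$ such that $|f^j(c)-c'| \le \epsilon$ with $j \ge 1$ implies $c \to c'$. Require also that a disk of radius at most $\epsilon$ meeting $J$ contains no pole and no Fatou critical point, and maps into $D[0,0]$.

Define disks $E_j \supseteq f^j(D)$, starting with $E_0=D$. If $f$ is injective on $E_j$, put $E_{j+1}=f(E_j)$. Otherwise multiply the radius of $E_j$ by $|p|^{-1}$, record a critical point in the enlarged disk (Lemma~\ref{L:Rolle}), and let $E_{j+1}$ be the image of the enlarged disk. A step of the first kind does not change the ratio $\lambda=\rad E_j/\rad f^j(D)$. A step of the second kind replaces it by at most $(\lambda/|p|)^d$.

So if $\delta$ is small enough, all disks used up to and including the $(N+1)$st step of the second kind have radius at most $\epsilon$. If there were $N+1$ such steps, the recorded points would satisfy $c_0 \to \cdots \to c_N$, and two would coincide. Hence we may take $\Lambda=d^N$.
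\end{proof}

The goal of this section is the following theorem.

\begin{theorem}
\label{T:orbits}
Let $\xi \in J \cap \HH$, and let $\xi_j=f^j(\xi)$.
\begin{enumerate}[\upshape (a)]
\item If $\xi$ has type~II, then it is preperiodic.
\item If $\xi$ has type~III or~IV, then an active direction exists, and $w_{j-1}(\xi_j)=w_j(\xi_j)$ for some $j \ge 1$.
\end{enumerate}
\end{theorem}

Enlarge $K$ so that Lemma~\ref{L:tree} applies, $K$ contains two points of $B$, and $\xi \in T$ unless $\xi$ has type~IV. Let $\gamma_j$ be the point of $T$ nearest to $\xi_j$. It lies in $D[0,0]$.

If $\xi$ has type~IV, let $U_j$ be the component of $\Ber \setminus T$ containing $\xi_j$, and let $u_j=\rho(\gamma_j,\xi_j)$. The disk $f(U_j)$ has its boundary in $T$, so it contains $U_{j+1}$. Call $j$ a \defi{jump} if $f(U_j)$ meets $T$; then $\gamma_j$ is a lattice point, by Lemma~\ref{L:tree}(c). If $j$ is not a jump, then $U_{j+1}=f(U_j)$ and $\gamma_{j+1}=f(\gamma_j)$. Cutting $\Z_{\ge 0}$ after each jump divides it into \defi{runs}. If $\xi$ has type~II or~III, then $\gamma_j=\xi_j$, and we regard $\Z_{\ge 0}$ as a single run.

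\begin{lemma}
\label{L:confinement}
There are finite subtrees $T_0 \subseteq T_1$ of $T \cap \HH$ such that $\gamma_j \in T_0$ for infinitely many $j$, and $\diam\gamma_j \le \delta$ for all other $j$. If $\gamma_j \in T_0$, then $\gamma_k \in T_1$ for all later $k$ in the same run.
\end{lemma}

\begin{proof}
Let $\delta'=\delta|\pi|^\Lambda$, and let $T_0$ consist of the points of $T \cap D[0,0]$ of diameter at least $\delta'$. Let $\eta \in \{\xi_j,\gamma_j\}$ have diameter less than $\delta'$. Let $D$ be the smallest closed disk containing $\eta$ whose radius lies in $|K^\times|$ and exceeds $\diam\eta$. Its interior contains $\xi_j$, so there is a first $n$ with $\rad f^n(D)>\delta$. Since $\rho(\eta,\partial D) \le 1$, Lemma~\ref{L:Mane} gives $\diam f^n(\eta) \ge \delta'$.

Taking $\eta=\xi_j$ shows that $\gamma_j \in T_0$ infinitely often. For $\eta=\gamma_j \in f(T_0)$, only finitely many disks $D$ occur, so $n \le n_0$ for some constant $n_0$. Thus a run that leaves $T_0$ ends or returns to $T_0$ within $n_0$ steps. Choose $T_1$ to contain $f^k(T_0)$ for $0 \le k \le n_0+1$.
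\end{proof}

We may assume that $T_1$ is a union of closed cells.

\begin{lemma}
\label{L:return}
Suppose that $j<k$ lie in one run, that $\gamma_j$ and $\gamma_k$ lie in one cell $e$, and that $\gamma_j$ is not periodic. Then $f^{k-j}$ maps a subinterval $e' \ni \gamma_j$ of $e$ affinely onto $e$, with a slope $m \ge 2$ that is prime to $p$. At the fixed point of $f^{k-j}$ in the closure of $e'$, there is an active direction pointing into $e$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:tree}(a) gives $e'$. If $m=1$, then $e'=e$ and $\gamma_j$ is periodic. So $m \ge 2$, and the fixed point has rational depth. The direction at it containing $\gamma_j$ is fixed by $f^{2(k-j)}$, with multiplicity $m^2$. It contains $\xi_j \in J$, so it is active. Hence $p \nmid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbits} for types II and III]
If $\xi$ has type~II, the depths of the $\xi_j$ have bounded denominators. Only finitely many such points lie in $T_0$, so $\xi$ is preperiodic.

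If $\xi$ has type~III, then no $\xi_j$ is periodic, and some cell $e$ contains $\xi_j$ for infinitely many $j$. Apply Lemma~\ref{L:return} to one return, and let $\zeta$ be the fixed point. Choose $N$ with $w_N(\zeta)=w_\infty(\zeta)$. Repeated pullback along this return shrinks $e$ to $\zeta$. So Lemma~\ref{L:semicontinuity} and \eqref{E:monotone} give $N'$ with $w_{N'} \ge w_\infty(\zeta)$ on all of $e$.

On the other hand, let $\xi_j \in e$. Pulling back $e$ along the later returns gives intervals shrinking to $\xi_j$, and the closure of each contains an iterated preimage of $\zeta$. The same two facts give $w_n(\xi_j) \le w_\infty(\zeta)$ for all $n$. Thus $w_{j-1}(\xi_j)=w_j(\xi_j)$ if $j>N'$.
\end{proof}

\begin{lemma}
\label{L:type IV}
If $\xi$ has type~IV, there are a disk $U$ and an infinite sequence of indices $j$ along which $U_j=U$ and $u_j \to 0$.
\end{lemma}

\begin{proof}
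Let $V_j$ be the component of $f^{-j}(U_j)$ containing $\xi$. These are nested open disks, and $f^i(V_j) \subseteq U_i$ for $i \le j$. No neighborhood of $\xi \in J$ can have all its images disjoint from $T$, so
\begin{equation}
\label{E:shrink}
\rho(\xi,\partial V_j) \to 0.
\end{equation}
In particular, there are infinitely many jumps. Let $\mathcal U$ be the set of components $U$ of $\Ber \setminus T$ such that $\partial U \in T_1$ and $f(U)$ meets $T$. It is finite, because $\partial U$ is a lattice point and only finitely many directions at $f(\partial U)$ meet $T$. Every run that visits $T_0$ ends with $U_j \in \mathcal U$.

\emph{Step 1: the denominators of the numbers $\dep\gamma_j$ are unbounded.}
Suppose not. The constant value of $v(f')$ on $U_j$ lies in $\Z+\Z\dep\gamma_j$, so all these values lie in one discrete group. Choose $U \in \mathcal U$ equal to $U_j$ for infinitely many $j$. For two such indices $i<j$, the iterate $g=f^{j-i}$ maps the disk $V=f^i(V_j) \subsetneq U$ onto $U$. Here $|g'|$ is constant on $V$, and $\diam \xi_j \ge |g'|\diam\xi_i$. Since the diameters are at most $1$, discreteness implies that $|g'| \le 1$ for some pair $i<j$.

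For this pair, $g(z)-z$ has a zero $b \in V$, because $g(V)$ is a strictly larger disk containing $V$. The concave function $s \mapsto \dep g(D[b,s])-s$ is nonnegative for large $s$ and negative for $s$ near $\dep\partial V$. At its least zero $s$, the point $\partial D[b,s]$ is fixed by $g$. The direction toward $\infty$ there is fixed with multiplicity greater than $1$, and this multiplicity is a power of $p$ by Lemma~\ref{L:tree}(b). The point has type~II, and the direction contains $\PP^1(K)$, so it is active. This is a contradiction.

Denominators do not increase within a run. So there is a sequence of runs, with initial indices $i \to \infty$, for which the denominator of $\dep\gamma_i$ tends to infinity.

\emph{Step 2: $u_i \to 0$ along this sequence.}
Let $k$ be the first index of the run at which $\gamma_k$ is a lattice point. The product of the slopes at $\gamma_i,\ldots,\gamma_{k-1}$ tends to infinity. By Lemma~\ref{L:Mane}, the steps before the run reaches $T_0$ contribute at most $\Lambda$ to this product. So for large $i$ the run does reach $T_0$, and the number of steps from then until $k$ tends to infinity.

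Let $N_1$ be the number of cells in $T_1$. Two of the last $N_1+1$ points before $\gamma_k$ lie in one cell $e$. They are not periodic, since they map to a lattice point. By Lemma~\ref{L:return}, there is an active direction $\vec v_e$ at a point of the closure of $e$, pointing into $e$. Fix one such $\vec v_e$ for each cell of $T_1$ that has one, and let $Q$ be the largest of the numbers $w_\infty(\vec v_e)$. Pull back $e$ along the run to an interval $e_i \ni \gamma_i$. Its length $\theta_i$ tends to $0$.

The disk $W=f(U_{i-1})$ contains $\gamma_i$, and $\partial W$ is a lattice point, so $e_i \subset W$. By Lemma~\ref{L:tree}(b), the map $f^i \colon V_{i-1} \to W$ acts on depths by a concave function $\phi$ whose slopes are powers of $p$. Some segment in $e_i$ maps to an initial segment of $\vec v_e$. Lift it to $V_{i-1}$. By \eqref{E:multiplicity}, the corresponding slope of $\phi$ is at most $Q$. By concavity, $\phi$ has slope at most $Q$ wherever its value exceeds $\dep\gamma_i+\theta_i$. Therefore
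\[
u_i \le \theta_i+Q\,\rho(\xi,\partial V_i),
\]
which tends to $0$ by \eqref{E:shrink}.

\emph{Step 3: passing to the end of the run.}
Within a run, $u_{l+1} \le \deg(f|_{U_l})\,u_l$. The steps before $T_0$ contribute a factor of at most $\Lambda$. Consider a later step with $\deg(f|_{U_l})>1$. If $\gamma_l$ lies in a cell, then $p$ divides the slope of that cell, and by Lemma~\ref{L:return} the run does not return to it. If $\gamma_l$ is a lattice point, then its tangent map is inseparable, so it is not periodic, and again the run does not return to it. Hence the number of such steps is bounded in terms of $T_1$. So $u_j \to 0$, where $j$ is the last index of the run. Since $U_j \in \mathcal U$, the lemma follows on passing to a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbits} for type IV]
Take $U$ and the sequence from Lemma~\ref{L:type IV}, and let $\gamma=\partial U$. Along the sequence $\xi_j \to \gamma$, so $\gamma \in J$ and $U$ is a limit direction. By part (a), $\gamma$ is preperiodic. Hence $w_\infty(\gamma)<\infty$ by \eqref{E:monotone}, and Lemma~\ref{L:limit direction} provides an active direction.

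Choose $N$ with $w_N(\gamma)=w_\infty(\gamma)$. Lemma~\ref{L:semicontinuity} gives $w_N(\xi_j) \ge w_\infty(\gamma)$ for large $j$ in the sequence. For $k>j$ in the sequence, $\partial f^j(V_k)$ is an iterated preimage of $\gamma$ on $[\xi_j,\infty]$, within distance $u_k$ of $\xi_j$. So Lemma~\ref{L:semicontinuity} and \eqref{E:monotone} give $w_n(\xi_j) \le w_\infty(\gamma)$ for all $n$. Thus $w_{j-1}(\xi_j)=w_j(\xi_j)$ for large $j$ in the sequence.
\end{proof}

\section{Finiteness}
\label{S:sufficiency}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:main}]
Assume the conditions in (a), (b), or (c), including the proviso in (c). The hypotheses of Section~\ref{S:orbits} hold in each case. Let $\Gamma$ be $\Gal(\Kbar/K)$, its inertia group, or its wild inertia group, respectively. Suppose that the image of $\Gamma$ in $\Gal(K_\infty/K)$ is infinite.

Then there are $\tau_i \in \Gamma$ tending to $1$, each acting nontrivially on $B$. Let $n_i$ be minimal such that $\tau_i$ moves some $x_i \in B_{n_i}$. Since $K$ has only finitely many extensions of each degree,
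\begin{equation}
\label{E:degree}
[K(x_i):K] \to \infty \qquad\text{and}\qquad n_i \to \infty.
\end{equation}
We may still enlarge $K$, at the cost of discarding finitely many $i$. Fix a nonprincipal ultrafilter on the set of indices; limits and the words ``most $i$'' refer to it. Let $\xi=\lim x_i \in \Ber$. We rule out every possibility for $\xi$.

\emph{Case 1: $\xi \notin J$.}
Infinitely many iterates map the Fatou component of $\xi$ to the component $\Omega$ containing $a$. So $\Omega$ is periodic, say of period $r$. Choose a compact neighborhood $Z$ of $\xi$ and an integer $k$ with $f^k(Z) \subset \Omega$. If $f^r$ is bijective on $\Omega$, then $f^k(x_i) \in \PP^1(K)$ for most $i$, since $\Omega$ is Galois stable. Otherwise let $b \in \Omega$ be the attracting point. Increase $k$ so that $f^k(Z)$ lies in a small invariant disk in which $b$ is its own only preimage under $f^r$. Since $n_i \to \infty$, we get $a=b$ and $f^k(x_i)=a$ for most $i$. Both conclusions contradict \eqref{E:degree}.

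\emph{Case 2: $\xi \in \PP^1(\C_p)$ is not critical.}
The points $x_i$ and $\tau_ix_i$ are distinct, have the same image under $f$, and both tend to $\xi$. But $f$ is injective near $\xi$.

\emph{Case 3: $\xi$ is a critical point $c \in J$.}
We may assume that $c \in K$. Write $x_i=c+\lambda_is_i$ with $\lambda_i \in K^\times$ and $1 \le v(s_i)<2$. Let $k_i$ be minimal such that $f^{k_i}(D[c,v(\lambda_i)])$ has radius greater than $\delta$; then $k_i \to \infty$. By Lemma~\ref{L:Mane}, the function
\[
g_i(s)=f^{k_i}(c+\lambda_is)
\]
lies in $\mathcal O_K[[s]]$ and has degree at most $\Lambda$ on $D[0,0]$. If $k_i \ge n_i$, then $g_i(s_i) \in K$ and $[K(x_i):K] \le \Lambda$. So for most $i$ we have $k_i<n_i$ and $g_i(s_i) \in B_{n_i-k_i}$.

Since $\mathcal O_K$ is compact, the $g_i$ converge coefficientwise, hence uniformly on $D[0,1]$, to some $g$. Put $\theta=|p\pi^2|$. Fix $l$ with $|g_l-g| \le \delta\theta^\Lambda$ on $D[0,1]$. The function $g_l$ maps the closed disk of radius $\theta$ about $s_i$ onto a disk of radius at least $\delta\theta^\Lambda$. So for most $i$ there is $s'$ with $|s'-s_i| \le \theta$ and $g_l(s')=g_i(s_i)$. Then $c+\lambda_ls' \in B_{n_i-k_i+k_l}$. For most $i$ we have $k_i>k_l$, so $\tau_i$ fixes $s'$ by the minimality of $n_i$. Therefore $|\tau_ix_i-x_i| \le |p\pi^2\lambda_i|$. By Lemma~\ref{L:Rolle}, the closed disk of radius $|\pi^2\lambda_i|$ about $x_i$ contains a pole or a critical point. This is false for most $i$, since these disks tend to $c$ and do not contain it.

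\emph{Case 4: $\xi \in J \cap \HH$.}
Under the conditions of (a), Theorem~\ref{T:orbits} shows that $J \cap \HH$ is empty. So we are in case (b) or (c). The ring $\{g \in \Kbar(z): |g(x_i)| \le 1 \text{ for most } i\}$ is a valuation ring. It defines a place $\eta$, which is either $\xi$ or, if $\xi$ has type~II, possibly a limit direction at $\xi$. We claim that
\begin{equation}
\label{E:claim}
\text{for every $N \ge 1$, the extension $L_N/L_{N-1}$ is ramified above $f^N(\eta)$,}
\end{equation}
and wildly so in case (c).

Let $X$ be the smooth projective curve with function field $L_N$. Choose a finite extension of $K$ over which $X$, its deck transformations, and the solutions of $f^N(z)=t$ are defined. Choose $y_i \in X(\Kbar)$ above $f^N(x_i)$. For large $i$, the point $f^N(x_i)$ is fixed by $\tau_i$, and by \eqref{E:degree} it is not a critical value of $f^N$. So there is one deck transformation $\sigma$ with $\tau_iy_i=\sigma y_i$ for most $i$. The automorphism $\tau_i$ moves $x_i$ and fixes each point of $f^{-(N-1)}(f^N(x_i)) \subseteq B_{n_i-1}$. Hence $\sigma$ is a nontrivial element of $\Gal(L_N/L_{N-1})$.

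The points $y_i$ define a valuation of $L_N$ above $f^N(\eta)$, just as the $x_i$ define $\eta$. Each $g \in L_N$ is defined over a finite extension of $K$, so $g(\sigma y_i)=\tau_i(g(y_i))$ for most $i$. Since $\tau_i \in \Gamma$, it follows that $\sigma$ lies in the inertia group of this valuation, and in its wild inertia group in case (c). This proves \eqref{E:claim}.

Suppose that $\xi$ has type~II. By Theorem~\ref{T:orbits}(a) and Lemma~\ref{L:limit direction}, $f^N(\eta)$ equals one periodic place for infinitely many $N$. By \eqref{E:claim}, the inertia group of $\Pi$ there is infinite, and in case (c) so is the wild inertia group. This contradicts our assumptions. If $\xi$ has type~III or~IV, then Theorem~\ref{T:orbits}(b) gives an active direction, which is excluded in case (b), and it contradicts \eqref{E:claim} in case (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:polynomial}]
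A periodic type~II point of $J$ bounds a closed disk that some iterate maps onto itself with degree at least $2$. Such a disk contains a periodic point, which is not repelling. Conversely, if $b \in \Kbar$ is a nonrepelling fixed point of $f^r$, then the largest disk about $b$ that $f^r$ maps into itself is such a disk. So the first assertion follows from Theorem~\ref{T:main}(a).

Suppose that $K_\infty/K$ is infinite and finitely ramified. Then $J$ has a periodic type~II point $\zeta$. The direction of $\infty$ at $\zeta$ is periodic of multiplicity at least $2$. It is not active, so it misses $J$. The other directions have bounded orbits, so they miss $J$ too. Thus $J=\{\zeta\}$, and $f$ has potentially good reduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:good}]
Here $J$ is the Gauss point, so no critical point is recurrent, and $K_\infty/K$ is infinite. At the Gauss point $w_\infty=\infty$ if $\bar f$ is inseparable, and $w_\infty=1$ otherwise. Assume that $\bar f$ is separable.

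(a) A periodic direction that meets $B$ belongs to the cycle of $\bar a$. Taking preimages shows that if one direction in this cycle contains two points of $B$, then so does the residue disk $D$ of $a$. The map $f^r \colon D \to D$ has degree $m$, so $B \cap D=\{a\}$ exactly when $a$ is fixed with local degree $m$. Now apply Theorem~\ref{T:main}(b).

(b) The wild inertia group of $\Pi$ at a direction is that of the reduced tower $\bar f^n(z)=t$ at the corresponding point. If $\bar f$ is tame at all iterated preimages of $\bar a$, this group is trivial at each active direction. Suppose instead that there is a wild preimage. We must show that the group at $\bar a$ is infinite, and by \eqref{E:multiplicity} we may assume that $p \nmid m$.

Let $F_0$ be the completion of $\overline{\F}_p(t)$ at $\bar a$. The local tower contains a finite Galois extension $E_0/F_0$ with largest upper ramification break $\beta>0$. The equation $\bar f^{rj}(z)=t$ at $z=\bar a$ defines a tame extension $F_j/F_0$ of degree $m^j$, and the tower over $z$ contains a copy $E_j/F_j$ of $E_0/F_0$. For $u>0$, the $u$th upper ramification group of the absolute Galois group of $F_0$ is the $(m^ju)$th one of $F_j$. It therefore fixes $E_j$ exactly when $u>\beta/m^j$. So the local tower has infinitely many positive breaks, and its wild inertia group is infinite. Now apply Theorem~\ref{T:main}(c).
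\end{proof}

\section{Examples}
\label{S:examples}

In this section $K=\Q_p$, so $v(p)=1$.

\subsection{Inseparable points in the Julia set}

\begin{example}
\label{E:two maps}
Let $p$ be odd, let $a=1$, and put $y=p^6/(z+1)$. Consider
\[
f_1(z)=z^2(1+y)^p \qquad\text{and}\qquad f_2(z)=z^2(1+y^p).
\]
Both maps fix the Gauss point with tangent map $z^2$, and both send $\partial D[-1,6]$ to it with the inseparable tangent map $1+y^p$. We show that $K_\infty/K$ is finitely ramified for $f_1$ and infinitely wildly ramified for $f_2$.

Let $\omega$ range over the roots of unity of $2$-power order. Outside $D[-1,3]$ we have $v(y)>3$, so the union of the disks $D[\omega,3]$ is backward invariant and contains $B$. The disk $D[1,3]$ is mapped bijectively to itself. Hence the points of $B$ in it are rational, and their immediate preimages lie in a fixed finite extension.

Let $x \in B \cap D[\omega,3]$ with $\omega \ne 1$. It has one preimage near each square root of $\omega$, unramified over $K(x)$; in particular every $\omega$ occurs. At the other $p$ preimages, $y$ is a unit. For $f_1$ they satisfy $(1+y)^p \equiv \omega \pmod{p^3}$, and Hensel's lemma places them in $K(\mu_p,\omega,x)$. So the ramification is finite.

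For $f_2$ they satisfy $y^p \equiv \omega-1 \pmod{p^3}$, so each $\omega-1$ is a $p$th power in $K_\infty K^{\mathrm{ur}}$. Write $\omega^p-1=(\omega-1)^p(1+p\,r(\omega))$, where $r$ is a rational function with nonconstant reduction. The elements $1+p\,r(\omega)$ represent infinitely many classes modulo $p$th powers in $K^{\mathrm{ur}}$. So the wild ramification is infinite.
\end{example}

\subsection{A recurrent critical point of multiplicity prime to $p$}

Let $p \ge 5$, and let $\nu \in \Z$ be a quadratic nonresidue modulo $p$. For $t \in \Z_p$, put
\[
f_t=t+FR^p, \qquad\text{where}\quad F(z)=\frac{z^2(z^{p-1}-1)}{p}, \quad R(z)=\frac{z^2-\nu}{z^2-\nu-p^p}.
\]

\begin{theorem}
\label{T:counterexample}
There is $t \in \Z_p$ such that $f_t$ has no periodic places and no recurrent critical point of multiplicity divisible by $p$, but $K_\infty/K$ is infinitely wildly ramified for every $a \in \Z_p$.
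\end{theorem}

\begin{proof}
We find $t$ by successive perturbations, as in the constructions of Benedetto \cite{Ben02} and Rivera-Letelier \cite{RL05}. Points outside $D_0=D[0,0]$ tend to $\infty$. The preimage of $D_0$ is independent of $t$. It consists of the \emph{tame disks} $D[0,1/2]$, of degree $2$, and $D[\omega,1]$ for $\omega \in \mu_{p-1}$, of degree $1$, together with the \emph{wild disks} $D[\pm\sqrt\nu,\,p+1/p]$, of degree $p$. The only critical points in these disks are $0$ and $\pm\sqrt\nu$. Since $f_t(\Z_p) \subseteq \Z_p$ and $f_t(\pm\sqrt\nu)=t$, only $0$ can be recurrent.

\emph{Step 1: if $t \in J$, there are no periodic places.}
Otherwise there is a periodic closed disk $D$ on which $f_t$ is not injective. It does not contain $0 \in J$, so it lies in a wild disk. By Lemma~\ref{L:Rolle}, $\partial D$ is within distance $1$ of $[\pm\sqrt\nu,\infty]$. So $f_t(\partial D)$ is within distance $p$ of the convex hull $Y$ of $\Z_p$. On the tame disks, $f_t$ does not increase the distance to $Y$. The wild disks are at distance $p+1/p$ from $Y$, so the orbit of $D$ never returns to them, a contradiction.

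Call $D[x,j]$ \emph{rational} if $x \in \Z_p$ and $j \in \Z_{\ge 0}$. A rational disk not containing $0$ is mapped bijectively onto a rational disk. Call a rational disk \emph{good} if its orbit reaches $D_0$ before reaching any other disk containing $0$. Call $t$ \emph{regular} if $|(f_t^l)'(t)|>1$ for all $l \ge 1$ and $f_t^l(t)$ is a unit for all large $l$. For example, $t=1$ is regular. If $t$ is regular, then $D[t,j]$ is good for all large $j$, so $t \in J$.

\emph{Step 2: if $t$ is regular, every rational disk contains a good disk.}
By Step~1 and Theorem~\ref{T:orbits}, $J \cap \HH=\emptyset$. So no disk stays in $D_0$ forever; otherwise the segment from it to $\infty$ would meet $J$. Hence each rational disk is eventually mapped bijectively onto a rational disk containing $0$, and it suffices to find good disks near $0$. For large $k$ and $u \in \Z_p^\times$, the image of $D[up^k,k+1]$ is $D[t-u^2p^{2k-1},2k]$. As $u$ varies, we obtain at least two subdisks of depth $2k$ in the good disk $D[t,2k-1]$. One of them is therefore eventually mapped onto some $D[\omega,1]$, and is good.

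\emph{Step 3: let $t$ be regular and let $\Delta$ be a rational disk. For every large $j$, there are a regular $t' \in D[t,j]$ and an $N$ such that $f_{t'}^N$ maps $D[t,j]$ bijectively onto $D_0$, through tame disks, and sends $t'$ into $\Delta$.}
By Step~2 we may assume that $\Delta$ is good. Since $f_{t'}-f_t=t'-t$, an orbit of disks of depth at most $j$ is the same for all $t' \in D[t,j]$. For large $j$, this applies to the orbits from $D[t,j]$ to $D_0$ and from $\Delta$ to $D_0$.

Put $\chi_l(t')=f_{t'}^l(t')$, so that $\chi_{l+1}(t')=t'+f_0(\chi_l(t'))$. By induction, $\chi_l$ multiplies distances by $|(f_{t'}^l)'(t')|$, as long as these factors exceed $1$ and the disks followed avoid $0$. Thus $\chi_N$ is a bijection $D[t,j] \to D_0$ defined over $\Q_p$, with factor $|p|^{-j}$. Restrict to $\chi_N^{-1}(\Delta)$ and follow $\Delta$ to $D_0$; the factors stay above $1$ if $j$ is large. Then restrict repeatedly to the parameters sent into $D[1,1]$. The resulting nested rational disks shrink to the required $t'$.

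\emph{Step 4: choice of $t$.}
A \emph{tame pullback} is a disk that is mapped onto $D_0$ by an iterate, staying in tame disks on the way. It remains one for nearby parameters. Suppose that $t$ is regular and that $E=D[x,\,l+2^{-k}]$ is a tame pullback, with $x \in \Z_p$ and integers $l \ge 0$ and $k \ge 1$. We start with $t=1$ and $E=D[0,1/2]$.

Apply Step~3 with $\Delta=D[x+p^l,l+1]$. The preimage of $E$ in $D[t,j]$ is a tame pullback $E_k$ satisfying
\begin{equation}
\label{E:offset}
\dep E_k=v(z-t')+2^{-k} \qquad\text{for all classical } z \in E_k.
\end{equation}
Apply Step~3 again, to $t'$, with $\Delta \subset E$ and with a new $j$ such that $j+l$ is odd. For the new parameter $t''$, the disk $D[t'',\,j+l+2^{-k}]$ is a tame pullback. So is its preimage $D[0,\,(j+l+1)/2+2^{-k-1}]$, and we continue with $k+1$ in place of $k$.

Let the integers $j$ increase quickly enough. The parameters then converge to some $t \in \Z_p$ for which every $E_k$ is a tame pullback satisfying \eqref{E:offset} with $t$ in place of $t'$. Arbitrarily small disks about $t$ map onto $D_0$. So $t \in J$, and by Step~1 there are no periodic places.

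\emph{Step 5: wild ramification.}
The point $a$ has preimages in $D[1,1]$ and $D[-1,1]$. Pull them back to points $x,x' \in B \cap E_k$; then $v(x-x')=\dep E_k$. These points arise by successive extensions of degree at most $2$, so they lie in the maximal tame extension $K^{\mathrm{t}}$. By \eqref{E:offset}, the element $\epsilon_k=(x-t)/(x'-t)$ satisfies $v(\epsilon_k-1)=2^{-k}$.

Let $z$ and $z'$ be preimages of $x$ and $x'$ in one wild disk. Then
\[
\epsilon_k=\frac{F(z)}{F(z')}\left(\frac{R(z)}{R(z')}\right)^p, \qquad \frac{F(z)}{F(z')} \equiv 1 \pmod{p^p},
\]
so $\epsilon_k$ is a $p$th power in $K_\infty$. For $k>k'$, any $p$th root $\epsilon$ of $\epsilon_k/\epsilon_{k'}$ has $v(\epsilon-1)=2^{-k}/p$, so $\epsilon \notin K^{\mathrm{t}}$. By Kummer theory, $K_\infty K^{\mathrm{t}}/K^{\mathrm{t}}$ is infinite.
\end{proof}

\end{document}
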